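\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Hh}{{\mathcal H}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Chandler--Sin--Xiang Theorem]
{A Short Proof of the Chandler--Sin--Xiang Theorem on Points and Subspaces in $\PG(n,q)$ and $\AG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained derivation of the Smith normal forms of the incidence matrices of points and subspaces of $\PG(n,q)$ and $\AG(n,q)$, for every prime power $q$. Hyperplanes are handled by one multinomial expansion and one determinant, and the general case follows by multiplying characteristic functions.
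\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^t$ be a power of a prime $p$, and let $V=\Ff_q^{n+1}$. For $1\le r\le n$, write $\Ll_r$ for the set of $r$-dimensional subspaces of $V$. Thus $\Ll_1$ consists of the $v=(q^{n+1}-1)/(q-1)$ points of $\PG(n,q)$. Let $A$ be the $\Ll_r\times\Ll_1$ matrix whose $(Y,Z)$ entry is $1$ when $Z\subseteq Y$ and $0$ otherwise. Our subject is the Smith normal form of $A$.

The $p$-rank of $A$ is given by a formula of Hamada \cite{ham}. The Smith form was found for planes by Lander \cite{lander}, for hyperplanes with $q=p$ by Black and List \cite{black}, and for all $r$ with $q=p$ by Sin \cite{sinp}; see also Abdukhalikov \cite{abd} for the associated $p$-adic codes. Liebler and Sin settled the case of hyperplanes for all $q$ and conjectured the general answer, which was proved by Chandler, Sin and Xiang \cite{csx}.

Their proof, described also in the surveys \cite{sinsurvey,xiang}, is the only one we know for general $q$ and $r$. It obtains lower bounds for the invariants from Wan's theorem on character sums \cite{wan}. To show that the bounds are attained, it combines Hamada's formula, the description by Bardoe and Sin \cite{bsin} of the $\mathrm{GL}(n+1,q)$-submodules of $\Ff_q^{\Ll_1}$, a group ring computation with Jacobi sums, and Stickelberger's theorem.

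The proof given here assumes none of these results. Beyond linear algebra over an unramified extension of $\Zz_p$, it needs only Legendre's formula for the power of $p$ dividing a factorial. The idea is to study the module spanned by the rows of $A$, and to multiply rows pointwise. A subspace of codimension $c$ is an intersection of $c$ hyperplanes, so the module for codimension $c$ is the $c^{\rm th}$ power of the module for hyperplanes. The latter is spanned by scalar multiples of monomials, and its powers can be found by factoring monomials.

Several ingredients have earlier sources, although we prove all that we use. The monomial bases and their types come from \cite{ham,bsin,csx}. Writing a subspace as a product of hyperplanes is standard, modulo $p$, in the theory of Reed--Muller codes \cite[Chapter 5]{assmus}. The expansion in Section 4 is Wan's method (\cite{wan}, \cite[Section 4]{csx}), which we need only for one linear form. Turning the resulting inclusion into an equality by pairing complementary exponents imitates a familiar proof of Stickelberger's theorem. Lemma~\ref{factor} is, in other language, part of a result of Sheats \cite[Proposition 4.3]{sheats} on sums without carries. The step in Proposition~\ref{power} that raises the least entry of a type has a counterpart in \cite[Section 7]{csx}.

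In Section 2 we set up monomials and their types. In Section 3 we state the main theorem (Theorem~\ref{main}) and define two families of modules, one spanned by subspaces and the other by monomials. Section 4 shows that they agree in codimension one, and Section 5 computes the powers of the monomial module. The main theorem follows in Section 6, where we also recover the diagonalizing basis of \cite{csx}. Section 7 treats $\AG(n,q)$.

\section{Monomial Bases and Types}

Let $R=\Zz_p[\xi_{q-1}]$, where $\xi_{q-1}$ is a primitive $(q-1)^{\rm th}$ root of unity. This is a discrete valuation ring with maximal ideal $pR$ and residue field $\Ff_q$; we write $\nu_p$ for its valuation. For $a\in\Ff_q$ let $T(a)\in R$ be the Teichm\"uller lift of $a$, the unique lift with $T(a)^q=T(a)$. The map $T$ is multiplicative.

Take indeterminates $X_{i,j}$, where $0\le i\le n$ and $j\in\Zz/t\Zz$. We call $j$ the \emph{level} of $X_{i,j}$. A \emph{monomial} is a formal product $f=\prod X_{i,j}^{a_{i,j}}$ with arbitrary nonnegative integer exponents. Substituting $T(x_i)^{p^j}$ for $X_{i,j}$ turns $f$ into a function $[f]:V\to R$ of the coordinates $x_0,\ldots,x_n$. We have
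\begin{equation}\label{relation}
[1]=1,\qquad [fg]=[f][g],\qquad [X_{i,j-1}^p]=[X_{i,j}].
\end{equation}

Let $\lambda_j=\sum_i a_{i,j}$ be the number of factors of $f$ of level $j$. The equations
\begin{equation}\label{type}
ps_{j+1}-s_j=\lambda_j\qquad(j\in\Zz/t\Zz)
\end{equation}
have a unique rational solution, namely
\begin{equation}\label{explicit}
s_j=s_j(f)=\frac{\lambda_j+p\lambda_{j+1}+\cdots+p^{t-1}\lambda_{j+t-1}}{q-1}.
\end{equation}
The tuple $(s_0,\ldots,s_{t-1})$ is the \emph{type} of $f$. Types add when monomials are multiplied, and summing \eqref{type} gives
\begin{equation}\label{degree}
\deg f=(p-1)\sum_j s_j(f).
\end{equation}
We call $f$ \emph{admissible} if every $s_j(f)$ is an integer. By \eqref{type}, it is enough that $s_0(f)$ be one. By \eqref{explicit}, an admissible $f\ne1$ has $s_j(f)\ge1$ for all $j$.

\begin{Lemma}\label{exchange}
Replacing one factor of level $j$ in a monomial by any $p$ factors of level $j-1$ increases $s_j$ by $1$ and leaves the other entries of the type unchanged. In particular, this operation and its reverse preserve admissibility.
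\end{Lemma}

\begin{proof}
In \eqref{type}, adding $1$ to $s_j$ has exactly the effect of subtracting $1$ from $\lambda_j$ and adding $p$ to $\lambda_{j-1}$.
\end{proof}

A monomial is \emph{reduced} if all $a_{i,j}\le p-1$. Putting $b_i=\sum_{j=0}^{t-1}a_{i,j}p^j$ matches the reduced monomials $f$ with the tuples $(b_0,\ldots,b_n)$ such that $0\le b_i\le q-1$, and then
$$[f]=\prod_iT(x_i)^{b_i},\qquad (q-1)s_0(f)=\sum_i b_i.$$
Let $\Mm$ be the set of reduced admissible monomials. It contains $1$ and $\Omega=\prod X_{i,j}^{p-1}$. The map $f\mapsto f^*=\Omega/f$ is an involution of $\Mm$, and
\begin{equation}\label{star}
s_j(f^*)=n+1-s_j(f).
\end{equation}
In particular $0\le s_j(f)\le n+1$ for $f\in\Mm$.

Let $E$ be the ring of functions $V\to R$ that are constant on the orbits of the scalar group $\Ff_q^*$. It is a free $R$-module of rank $v+1$, since the orbits are $\{0\}$ and the sets $Z\setminus\{0\}$ for $Z\in\Ll_1$. Discarding the value at $0$ gives a surjection $\rho:E\to R^{\Ll_1}$.

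\begin{Lemma}\label{bases}
The functions $[f]$, $f\in\Mm$, form a basis of $E$. The functions $\rho[f]$, $f\in\Mm\setminus\{\Omega\}$, form a basis of $R^{\Ll_1}$.
\end{Lemma}

\begin{proof}
The Vandermonde matrix $(T(a)^b)$, with $a\in\Ff_q$ and $0\le b\le q-1$, is invertible modulo $p$, hence over $R$. Taking tensor products, we see that the $[f]$ with $f$ reduced form a basis of $R^V$. Since $[f](ax)=T(a)^{\sum b_i}[f](x)$ for $a\in\Ff_q^*$, a combination of them lies in $E$ exactly when it involves only admissible monomials. This proves the first statement, and shows that $|\Mm|=v+1$.

The map $\rho$ kills $\prod_i(1-T(x_i)^{q-1})$, which is $\pm[\Omega]$ plus a combination of the other basis elements of $E$. The images of those $v$ elements therefore generate the free module $R^{\Ll_1}$ of rank $v$, and so form a basis.
\end{proof}

\section{The Main Theorem}

The primes other than $p$ cause no difficulty. For completeness we include the argument of \cite[Theorem 3.1]{csx}.

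\begin{Theorem}\label{pprime}
The matrix $A$ has rank $v$. Its first $v-1$ invariant factors are powers of $p$, and the last is $(q^r-1)/(q-1)$ times a power of $p$.
\end{Theorem}

\begin{proof}
Given points $Z\neq Z'$, choose an $(r+1)$-dimensional subspace $U$ containing both. Add the rows indexed by the $Y$ with $Z\subseteq Y\subseteq U$, and subtract those with $Z'\subseteq Y\subseteq U$. The result is $q^{r-1}$ at $Z$, $-q^{r-1}$ at $Z'$, and $0$ elsewhere. So over $\Zz[1/p]$ the span of the rows contains every vector with coordinate sum $0$. Each row has sum $(q^r-1)/(q-1)$, so the quotient of $\Zz[1/p]^{\Ll_1}$ by this span is cyclic of that order.
\end{proof}

It remains to find the $p$-adic invariant factors. Let $\Hh$ be the set of integer tuples $\xi=(s_0,\ldots,s_{t-1})$ such that
$$1\le s_j\le n,\qquad 0\le ps_{j+1}-s_j\le(p-1)(n+1)\qquad(j\in\Zz/t\Zz).$$
Define $d_i$ by $(1+z+\cdots+z^{p-1})^{n+1}=\sum_i d_iz^i$, and put $d_\xi=\prod_j d_{ps_{j+1}-s_j}$.

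\begin{Lemma}\label{count}
Every monomial in $\Mm\setminus\{1,\Omega\}$ has its type in $\Hh$, and each $\xi\in\Hh$ is the type of exactly $d_\xi$ of them.
\end{Lemma}

\begin{proof}
For such a monomial $f$, both $s_j(f)$ and $s_j(f^*)$ are at least $1$. So its type is in $\Hh$, by \eqref{star} and \eqref{type}. A reduced monomial of type $\xi$ is specified by writing each $ps_{j+1}-s_j$ as $a_{0,j}+\cdots+a_{n,j}$ with $0\le a_{i,j}\le p-1$, which can be done in $d_\xi$ ways.
\end{proof}

\begin{Theorem}[{Chandler, Sin and Xiang \cite[Theorem 3.3]{csx}}]\label{main}
The $p$-adic invariant factors of $A$ are $p^\alpha$, $0\le\alpha\le(r-1)t$, where $p^\alpha$ occurs
\begin{equation}\label{mult}
m_\alpha=\delta(0,\alpha)+\sum_{\xi\in\Hh_\alpha}d_\xi
\end{equation}
times. Here $\delta$ is the Kronecker delta and
$$\Hh_\alpha=\Big\{(s_0,\ldots,s_{t-1})\in\Hh\ \Big|\ \sum_j\max\{0,r-s_j\}=\alpha\Big\}.$$
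\end{Theorem}

For $c\ge1$ and an admissible monomial $f$, set
$$w_c(f)=\sum_j\max\{0,s_j(f)-c\}.$$
Write $\chi_Y\in E$ for the characteristic function of a subspace $Y$ of $V$. We will prove Theorem~\ref{main} by showing that the $R$-modules
\begin{align*}
S_c&=\big\langle\,\chi_Y\mid Y\text{ has codimension at most }c\,\big\rangle,\\
M_c&=\big\langle\,p^{w_c(f)}[f]\mid f\text{ is admissible}\,\big\rangle
\end{align*}
are equal. The second of them is already in diagonal form.

\begin{Lemma}\label{diagonal}
$M_c$ is the submodule of $E$ with basis $p^{w_c(f)}[f]$, $f\in\Mm$.
\end{Lemma}

\begin{proof}
If $f$ is admissible but not reduced, replace some $X_{i,j-1}^p$ in $f$ by $X_{i,j}$. This lowers the degree and does not change $[f]$. By Lemma~\ref{exchange}, it preserves admissibility and increases no entry of the type. Repeating, we reach $g\in\Mm$ with $[g]=[f]$ and $w_c(g)\le w_c(f)$. Now apply Lemma~\ref{bases}.
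\end{proof}

\section{Points and Hyperplanes}

Let $\sigma(k)$ denote the sum of the base $p$ digits of $k$. Legendre's formula states that $\nu_p(k!)=(k-\sigma(k))/(p-1)$.

\begin{Lemma}\label{inclusion}
$S_1\subseteq M_1$.
\end{Lemma}

\begin{proof}
Since $\chi_V=1\in M_1$, it suffices to show that $1-\chi_H\in M_1$ for each hyperplane $H$. Let $H$ have equation $\sum\gamma_ix_i=0$, and put
$$L=\sum_iT(\gamma_i)T(x_i),\qquad N=(q-1)q^n.$$
Modulo $p$ we have $L\equiv0$ on $H$ and $L^{q-1}\equiv1$ off $H$. Hence
$$L^N\equiv1-\chi_H\pmod{q^n}.$$
Also $q^nE\subseteq M_1$, because $w_1\le tn$ on $\Mm$. So it is enough to prove that $L^N\in M_1$.

The function $L^N$ is an $R$-combination of the terms
\begin{equation}\label{term}
\binom{N}{k_0,\ldots,k_n}\prod_iT(x_i)^{k_i},\qquad k_0+\cdots+k_n=N.
\end{equation}
Write $k_i=\sum_\ell k_{i,\ell}p^\ell$ in base $p$, and let $f=\prod_{i,\ell}X_{i,\ell}^{k_{i,\ell}}$, with levels read modulo $t$. Then $f\neq1$, $[f]=\prod_iT(x_i)^{k_i}$, and $\deg f=\sum_i\sigma(k_i)$. The monomial $f$ is admissible, since the numerator of $s_0(f)$ in \eqref{explicit} is congruent to $N$ modulo $q-1$. As $\sigma(N)=t(p-1)$, Legendre's formula and \eqref{degree} give
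$$\nu_p\binom{N}{k_0,\ldots,k_n}=\frac{\deg f-t(p-1)}{p-1}=\sum_j\big(s_j(f)-1\big)=w_1(f).$$
Thus every term \eqref{term} lies in $M_1$.
\end{proof}

\begin{Proposition}\label{hyperplanes}
$S_1=M_1$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{inclusion}, we need only check that the $R$-modules $E/M_1$ and $E/S_1$ have the same finite length.

We have $w_1(1)=0$ and $w_1(\Omega)=tn$. The other $v-1$ members of $\Mm$ satisfy $w_1(f)+w_1(f^*)=t(n-1)$, by \eqref{star}. By Lemma~\ref{diagonal}, the length of $E/M_1$ is therefore
\begin{equation}\label{length}
\sum_{f\in\Mm}w_1(f)=tn+\tfrac12t(n-1)(v-1).
\end{equation}

The module $S_1$ is generated by $1$ and the $v$ functions $1-\chi_H$, and the latter vanish at $0$. So $E/S_1$ has length $\nu_p(\det B)$, where $B$ is the $v\times v$ matrix with rows $\rho(1-\chi_H)$. A hyperplane misses $q^n$ points, and $(q-1)q^{n-1}$ points lie on neither of two distinct hyperplanes. Hence $BB^{\top}=q^{n-1}(I+(q-1)J)$, with $J$ the all-one matrix, and
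\begin{equation}\label{det}
(\det B)^2=q^{(n-1)v}\big(1+(q-1)v\big)=q^{2n+(n-1)(v-1)}.
\end{equation}
So $\nu_p(\det B)$ is also given by \eqref{length}.
\end{proof}

\section{Factorization of Monomials}

\begin{Lemma}\label{factor}
Let $c\ge1$, and let $f$ be admissible with $s_j(f)\ge c$ for all $j$. Then $f$ is a product of $c$ admissible monomials, none equal to $1$.
\end{Lemma}

\begin{proof}
We use induction on $\deg f$. If every $s_j$ equals $c$, then $f$ has $c(p-1)$ factors of each level. Share them among $c$ monomials, giving each monomial $p-1$ factors of each level. All of these have type $(1,\ldots,1)$.

Otherwise choose $j$ with $s_j$ largest. Then $s_j\geq c+1\ge2$, and
$$\lambda_{j-1}=ps_j-s_{j-1}\ge(p-1)s_j\ge p.$$
So $f=gh$, where $h$ is a product of $p$ factors of level $j-1$. By Lemma~\ref{exchange}, the monomial $gX_{0,j}$ again satisfies the hypothesis. It has smaller degree than $f$, so it is a product of $c$ admissible monomials different from $1$. One of them contains a factor $X_{0,j}$. Replacing that factor by $h$ keeps it admissible and gives the required factorization of $f$.
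\end{proof}

For a submodule $M$ of the ring $E$, let $M^c$ denote the span of all products of $c$ elements of $M$.

\begin{Proposition}\label{power}
$M_1^c=M_c$ for all $c\ge1$.
\end{Proposition}

\begin{proof}
If $f_1,\ldots,f_c$ are admissible, then $s_j(f_1\cdots f_c)-c=\sum_k(s_j(f_k)-1)$. Therefore
\begin{equation}\label{subadd}
w_c(f_1\cdots f_c)\le w_1(f_1)+\cdots+w_1(f_c),
\end{equation}
with equality if no $f_k$ is $1$. The inequality shows that $M_1^c\subseteq M_c$.

Conversely, we show that $p^{w_c(f)}[f]\in M_1^c$ for every admissible $f$. This is clear for $f=1$. For $f\neq1$, choose $j$ with $s_j$ smallest. Then
$$\lambda_j=ps_{j+1}-s_j\ge(p-1)s_j>0,$$
so $f$ has a factor $X_{i,j}$. If $s_j<c$, replace this factor by $X_{i,j-1}^p$. This raises $s_j$ by $1$ and changes neither $[f]$ nor $w_c(f)$. After finitely many such steps, all entries of the type are at least $c$. Lemma~\ref{factor} now gives $f=f_1\cdots f_c$ with equality in \eqref{subadd}, so
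$$p^{w_c(f)}[f]=\prod_{k=1}^c p^{w_1(f_k)}[f_k]\in M_1^c,$$
as required.
\end{proof}

\section{The Proof of Theorem~\ref{main}}

\begin{Theorem}\label{equal}
$S_c=M_c$ for all $c\ge1$.
\end{Theorem}

\begin{proof}
The subspaces of codimension at most $c$ are exactly the intersections of $c$ subspaces of codimension at most $1$, and $\chi_{Y\cap Y'}=\chi_Y\chi_{Y'}$. Hence $S_c=S_1^c$. Propositions~\ref{hyperplanes} and \ref{power} give $S_1^c=M_1^c=M_c$.
\end{proof}

For admissible $f$ we write $\alpha_r(f)=\sum_j\max\{0,r-s_j(f)\}$. By \eqref{star},
\begin{equation}\label{dual}
\alpha_r(f)=w_{n+1-r}(f^*)\qquad(f\in\Mm).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $p$ generates the maximal ideal of $R$, we may compute the $p$-adic invariant factors over $R$. Put $c=n+1-r$.

The rows of $A$ are the vectors $\rho\chi_Y$, $Y\in\Ll_r$, and they span $\rho(S_c)$. Indeed, if $\dim U\ge r$, then the sum of the rows with $Y\subseteq U$ is $\rho\chi_U$ times the number of such $Y$ through a given point of $U$. That number is a Gaussian binomial coefficient. It is congruent to $1$ modulo $q$, and so is a unit of $R$.

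By Theorem~\ref{equal} and Lemma~\ref{diagonal}, the row module of $A$ is therefore spanned by the vectors $p^{w_c(f)}\rho[f]$, $f\in\Mm$. The $\rho[f]$ with $f\ne\Omega$ form a basis of $R^{\Ll_1}$, by Lemma~\ref{bases}. Since $w_c(\Omega)\ge w_c(f)$ for all $f\in\Mm$, the generator coming from $\Omega$ is redundant. So the invariant factors of $A$ over $R$ are
$$p^{w_c(f)},\qquad f\in\Mm\setminus\{\Omega\}.$$
By \eqref{dual}, these are the numbers $p^{\alpha_r(f)}$, $f\in\Mm\setminus\{1\}$. Each exponent is at most $(r-1)t$, because $s_j(f)\ge1$. The monomial $\Omega$ has $\alpha_r(\Omega)=0$ and contributes the term $\delta(0,\alpha)$ of \eqref{mult}. By Lemma~\ref{count}, the other monomials contribute $\sum_{\xi\in\Hh_\alpha}d_\xi$.
\end{proof}

Hamada's formula for the $p$-rank is the case $\alpha=0$ of \eqref{mult}. We can also recover the fact \cite[Corollary 7.3]{csx} that the monomial basis diagonalizes $A$.

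\begin{Corollary}
Let $Q$ be the matrix with columns $\rho[f]$, $f\in\Mm\setminus\{\Omega\}$. Let $D$ be the diagonal matrix with entry $1$ for $f=1$ and $p^{\alpha_r(f)}$ for the other $f$. Then $AQ=PD$, where the columns of $P$ are part of a basis of $R^{\Ll_r}$.
\end{Corollary}

\begin{proof}
First, $p^{\alpha_{n+1}(g)}$ divides $\sum_{x\in V}[g](x)$ for every admissible $g$. By the proof of Lemma~\ref{diagonal}, it suffices to check this for $g\in\Mm$. Then the sum vanishes unless every $b_i$ is $0$ or $q-1$. In that case, if $k$ of the $b_i$ equal $q-1$, the type is $(k,\ldots,k)$ and the sum is $(q-1)^kq^{n+1-k}$, as required.

For $f\ne1$, the $(Y,f)$ entry of $AQ$ is $(q-1)^{-1}\sum_{x\in V}[f](x)\chi_Y(x)$. By Theorem~\ref{equal}, $\chi_Y$ is a combination of functions $p^{w_c(g)}[g]$ with $c=n+1-r$. Comparing terms for each $j$ gives
$$w_c(g)+\alpha_{n+1}(fg)\ge\alpha_r(f).$$
So $P=AQD^{-1}$ has entries in $R$. By Theorem~\ref{main}, the $v\times v$ minors of $AQ$ generate the ideal $(\det D)$. Hence some $v\times v$ minor of $P$ is a unit.
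\end{proof}

\section{Points and $r$-flats in $\AG(n,q)$}

Now let $n\ge2$ and $0\le r\le n-1$. Let $A_1$ be the incidence matrix with rows indexed by the $r$-flats of $\AG(n,q)$ and columns indexed by its points. Write $m(\alpha,n,r)$ for the right side of \eqref{mult}, regarded as a function of $\alpha$, $n$ and $r$. The affine results of \cite[Section 8]{csx} follow from Theorem~\ref{equal} by restriction.

\begin{Theorem}
The invariant factors of $A_1$ over $\Zz$ are $p^\alpha$, $0\le\alpha\le rt$, where $p^\alpha$ occurs $m(\alpha,n,r+1)-m(\alpha,n-1,r+1)$ times.
\end{Theorem}

\begin{proof}
Identify $\AG(n,q)$ with $W=\{x\in V\mid x_0=1\}$, and put $c=n-r$. A subspace of codimension at most $c$ meets $W$ in a possibly empty union of parallel $r$-flats, and every $r$-flat is such an intersection. So the restrictions to $W$ of the generators of $S_c$ have the same span over $\Zz$ as the rows of $A_1$.

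By \eqref{det}, the generators of $S_1$ span, over $\Zz[1/p]$, all $\Ff_q^*$-invariant functions $V\to\Zz[1/p]$. Their restrictions thus span $\Zz[1/p]^W$. Hence $A_1$ has rank $q^n$ and its invariant factors are powers of $p$.

Over $R$, Theorem~\ref{equal} shows that the row module of $A_1$ is spanned by the functions
$$p^{w_c(f)}[f]\big|_W=p^{w_c(f)}\prod_{i=1}^nT(x_i)^{b_i},\qquad f\in\Mm.$$
Each tuple $(b_1,\ldots,b_n)$ arises from exactly one $f\in\Mm$ with $b_0\ne q-1$, so the corresponding $[f]|_W$ form a basis of $R^W$. A generator with $b_0=q-1$ is redundant, because changing $b_0$ to $0$ preserves $[f]|_W$ and lowers every $s_j$ by $1$. The invariant factors are therefore the $p^{w_c(f)}$ with $b_0\ne q-1$. By \eqref{dual}, they are the $p^{\alpha_{r+1}(f)}$ with $f\in\Mm$ and $b_0\ne0$, and these exponents are at most $rt$.

By Lemma~\ref{count}, exactly $m(\alpha,n,r+1)$ monomials $f\in\Mm\setminus\{1\}$ have $\alpha_{r+1}(f)=\alpha$. Those with $b_0=0$ are counted by the same lemma applied to the coordinates $x_1,\ldots,x_n$. There the analogue of $\Omega$ has type $(n,\ldots,n)$, and it contributes $\delta(0,\alpha)$ since $r+1\le n$. So their number is $m(\alpha,n-1,r+1)$, and the theorem follows by subtraction.
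\end{proof}

\begin{thebibliography}{99}

\bibitem{abd} K. S. Abdukhalikov, Projective generalized Reed--Muller codes over $p$-adic numbers and finite rings, in \emph{Finite Fields and Applications (Augsburg, 1999)}, Springer, Berlin, 2001, 1--13.

\bibitem{assmus} E. F. Assmus, Jr. and J. D. Key, \emph{Designs and Their Codes}, Cambridge Tracts in Mathematics 103, Cambridge University Press, 1992.

\bibitem{bsin} M. Bardoe and P. Sin, The permutation modules for $\mathrm{GL}(n+1,\Ff_q)$ acting on $\mathbb P^n(\Ff_q)$ and $\Ff_q^{n+1}$, \emph{J. London Math. Soc.} (2) \textbf{61} (2000), 58--80.

\bibitem{black} S. C. Black and R. J. List, On certain abelian groups associated with finite projective geometries, \emph{Geom. Dedicata} \textbf{33} (1990), 13--19.

\bibitem{csx} D. B. Chandler, P. Sin and Q. Xiang, The invariant factors of the incidence matrices of points and subspaces in $\PG(n,q)$ and $\AG(n,q)$, \emph{Trans. Amer. Math. Soc.} \textbf{358} (2006), 4935--4957. Numbering follows arXiv:math/0312506.

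\bibitem{ham} N. Hamada, The rank of the incidence matrix of points and $d$-flats in finite geometries, \emph{J. Sci. Hiroshima Univ. Ser. A-I} \textbf{32} (1968), 381--396.

\bibitem{lander} E. S. Lander, \emph{Topics in Algebraic Coding Theory}, D.Phil. thesis, University of Oxford, 1980.

\bibitem{sheats} J. T. Sheats, The Riemann hypothesis for the Goss zeta function for $\Ff_q[T]$, \emph{J. Number Theory} \textbf{71} (1998), 121--157.

\bibitem{sinp} P. Sin, The elementary divisors of the incidence matrices of points and linear subspaces in $\mathbb P^n(\Ff_p)$, \emph{J. Algebra} \textbf{232} (2000), 76--85.

\bibitem{sinsurvey} P. Sin, Smith normal forms of incidence matrices, \emph{Sci. China Math.} \textbf{56} (2013), 1359--1371.

\bibitem{wan} D. Wan, A Chevalley--Warning approach to $p$-adic estimates of character sums, \emph{Proc. Amer. Math. Soc.} \textbf{123} (1995), 45--54.

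\bibitem{xiang} Q. Xiang, Recent results on $p$-ranks and Smith normal forms of some $2$-$(v,k,\lambda)$ designs, arXiv:math/0407425.

\end{thebibliography}

\end{document}
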